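# Symmetry breaking differential operators on tube domains at every weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clerc gave a sufficient condition for a differential operator to break symmetry from a tube domain to a block-diagonal subdomain. His theorem requires a regular representation of the Jordan algebra, an integral weight determined by it, and a scalar target. We remove these hypotheses and construct operators at every complex weight. We determine exactly the weights at which the construction gives all operators. For restriction to a product of upper half-planes we also compute all multiplicities at the remaining weights. The jumps are governed by the Betti numbers of the Shilov boundary.

## 1. Setting and results

### 1.1 Setting

Let $J$ be a simple Euclidean Jordan algebra of rank $r$, dimension $n$ and Peirce constant $d$. Put $V=J_{\mathbb C}$, $(x,y)=\operatorname{tr}(xy)$ and $\mathbb N=\{0,1,\dots\}$. Fix a complete system of orthogonal idempotents $\mathbf c=(c_1,\dots,c_k)$ with $k\ge2$. Let $r_j$ be the rank of $J_j=J(c_j,1)$, and set
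$$\rho=\max_j r_j,\qquad V'=\bigoplus_j (J_j)_{\mathbb C},\qquad W=V'^\perp,\qquad T'=T_\Omega\cap V'.$$

Let $L$ be the identity component of the structure group of $V$, and define $\chi$ by $\det(gx)=\chi(g)\det x$. Let $L'$ be the identity component of the stabiliser of $V'$ in $L$. It is stable under transposition. As in [C], $G(\mathbf c)$ is the connected stabiliser of $T'$ in $\operatorname{Aut}(T_\Omega)$.

Let $\lambda\in\mathbb C$, and let $(\tau,U)$ be an irreducible finite-dimensional holomorphic representation of the universal cover of $L'$. The universal cover of $G(\mathbf c)$ acts on $\mathcal O(T_\Omega)$ and $\mathcal O(T',U)$ by
$$\pi_\lambda(g^{-1})F(z)=\chi(Dg(z))^{\lambda/2}F(gz),$$
$$\pi'_{\lambda,\tau}(g^{-1})f(z)=\chi(Dg(z))^{\lambda/2}\,\tau(Dg(z))^{-1}f(gz).$$
Let $\mathrm{SB}(\lambda,\tau)$ be the space of intertwining operators that consist of a holomorphic differential operator followed by restriction to $T'$. Clerc's scalar targets $\bigotimes_j\pi^{(j)}_{\lambda+2p_j}$ correspond to $\tau=\prod_j\chi_j^{-p_j}$.

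Let $\mathcal P=\mathbb C[V]$, with $L$ acting by $f\mapsto f\circ g^{-1}$. Write $x_a=(a,\cdot)$, and let

- $A=\mathbb C[x_a:a\in V']$;
- $\mathfrak a\subset\mathcal P$ be the ideal generated by the $x_a$, $a\in V'$;
- $\mathcal P_W\cong\mathbb C[W]$ be the polynomials constant along $V'$.

Thus $\mathcal P=A\otimes\mathcal P_W$. Call $q\in\mathcal P\otimes U$ *covariant* if $q(g^tx)=\tau(g)^{-1}q(x)$ for all $g$. For scalar $\tau$ this is Clerc's $\mathbf c$-homogeneity. The covariants in $\mathcal P_W\otimes U$ form a space $\mathcal C_\tau$, whose dimension is the multiplicity $[\mathcal P_W:\tau]$.

We use the Hua–Schmid decomposition $\mathcal P=\bigoplus\mathcal P_{\mathbf m}$ over partitions $m_1\ge\dots\ge m_r\ge0$, and write $f_{\mathbf m}$ for the components of $f$. Put
$$(\lambda)_{\mathbf m}=\prod_{i=1}^r\prod_{l=0}^{m_i-1}\Big(\lambda-(i-1)\frac d2+l\Big),\qquad 
\Sigma_s=\Big\{\frac{td}2-l:\ t,l\in\mathbb N,\ t<s\Big\}.$$

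### 1.2 Previous results

The attributions are from memory, as I could not search the literature.

- **Clerc [C].** Suppose $J$ has a regular representation of dimension $2r\lambda$, $\lambda\in\mathbb N$, with quadratic map $Q$. If $q$ is $\mathbf c$-homogeneous and $q\circ Q$ is $\mathbf c$-pluriharmonic, then $\operatorname{res}\circ q(\partial)$ intertwines. This excludes the Albert algebra and leaves open which $q$ exist.
- **The Siegel case.** Ibukiyama [I99] proved the necessary and sufficient pluriharmonic criterion, with vector-valued targets, for integers $2\lambda\ge r$. Ibukiyama and Zagier [IZ] treated restriction to the diagonal and found the dimensions for $\lambda\notin-\mathbb N$. Ibukiyama [I20] constructed all operators for arbitrary blocks at generic weights. Takeda [T] obtained Hermitian analogues.
- **Large weights.** The multiplicity $[\mathcal P_W:\tau]$ goes back to the normal-derivative method of Jakobsen and Vergne [JV].
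- **Symmetric pairs.** Kobayashi and Pevzner [KP] proved a general duality with Verma modules, and solved the problem at all weights for six families of split rank one. Nakahama [N] treated symmetric pairs of holomorphic type, which include $k=2$. He used the symbols $\sum f_{\mathbf m}/(\lambda)_{\mathbf m}$ and studied their poles.

For general $\mathbf c$, I know of no determination of the weights at which multiplicities jump. Nor do I know a formula for the singular multiplicities of the diagonal restriction in arbitrary rank, even in the Siegel case. Theorems 2 and 3 solve these two problems.

### 1.3 Results

Fix $\lambda$. Let $o(\mathbf m)\le r$ be the number of zero factors in $(\lambda)_{\mathbf m}$, and let $\gamma_{\mathbf m}$ be the product of the nonzero factors. Put $I_j=\bigoplus_{o(\mathbf m)\ge j}\mathcal P_{\mathbf m}$. For $0\ne f\in\mathcal C_\tau$ define
$$f^\sharp=\sum_{o(\mathbf m)=j(f)}\gamma_{\mathbf m}^{-1}f_{\mathbf m},\qquad j(f)=\max\{o(\mathbf m):f_{\mathbf m}\neq0\}.$$

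**Theorem 1 (every weight).** *For all $J,\mathbf c,\lambda,\tau$, the operators $\operatorname{res}\circ f^\sharp(\partial)$ belong to $\mathrm{SB}(\lambda,\tau)$ and span a subspace of dimension $[\mathcal P_W:\tau]$. The $I_j$ are ideals, and*
$$\dim\mathrm{SB}(\lambda,\tau)=\sum_{j=0}^r\big[I_j/(I_{j+1}+\mathfrak aI_j):\tau\big].$$

For $\lambda\notin\Sigma_r$, $f^\sharp$ is Nakahama's formula applied to general $\mathbf c$. The main new results are the next two.

**Theorem 2 (the exact singular set).** *Let $s=\min(r,2\rho-1)$. The following are equivalent.*

(a) $\lambda\notin\Sigma_s$.

(b) *For every $\tau$, the map $\operatorname{res}\circ q(\partial)\mapsto q|_W$ is a bijection $\mathrm{SB}(\lambda,\tau)\to\mathcal C_\tau$.*

(c) *For every $\tau$, $\dim \mathrm{SB}(\lambda,\tau)=[\mathcal P_W:\tau]$; that is, the operators of Theorem 1 span $\mathrm{SB}(\lambda,\tau)$.*

For example, in the Siegel case with $\rho=2$ the singular weights are exactly $1,\frac12,0,-\frac12,\dots$, however large $r$ is.

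Now let $\mathbf c$ be a Jordan frame, so that $T'$ is a product of $r$ half-planes and $\Sigma_s=-\mathbb N$. The complexified Lie algebra of $G(\mathbf c)$ is $\mathfrak{sl}_2^r\oplus\mathfrak m$, where $\mathfrak m$ acts trivially on $T'$. The targets are
$$\pi_{\nu_1}\boxtimes\dots\boxtimes\pi_{\nu_r}\boxtimes\sigma,\qquad\text{that is,}\qquad\tau=\prod_i\chi_i^{-(\nu_i-\lambda)/2}\otimes\sigma,$$
with $\sigma$ an irreducible $\mathfrak m$-module.

For $\lambda=-l$, $l\in\mathbb N$, the space $F_l=\bigoplus_{m_1\le l}\mathcal P_{\mathbf m}$ is a finite-dimensional irreducible module for the Lie algebra of $\operatorname{Aut}(T_\Omega)$. Write $\mathbf V(m)$ for the irreducible $\mathfrak{sl}_2$-module of dimension $m$. Define $\kappa_j\in\mathbb N$ by
$$\sum_{j\ge0}\kappa_jt^j=\begin{cases}t\prod_{i\ge1}(1+t^{2i+1})&\text{if }d=2,\\[2pt] t\prod_{i\ge1}(1+t^{4i+1})&\text{if }d\ne2.\end{cases}$$

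**Theorem 3 (all singular multiplicities for a frame).** *Let $\mathbf c$ be a Jordan frame and $l\in\mathbb N$. If all $\nu_i\in\mathbb Z\setminus\{1\}$ and $j=\#\{i:\nu_i\ge2\}$, then*
$$\dim\mathrm{SB}(-l,\tau)=[\mathcal P_W:\tau]+\kappa_j\,\big[F_l:\mathbf V(|\nu_1-1|)\boxtimes\dots\boxtimes\mathbf V(|\nu_r-1|)\boxtimes\sigma\big].$$
*For all other $\nu$, $\dim\mathrm{SB}(-l,\tau)=[\mathcal P_W:\tau]$.*

When $\rho\ge2$ and $\lambda\in\Sigma_s$, I obtain the formula of Theorem 1 but no closed formula like that of Theorem 3.

## 2. The algebraic model and the proof of Theorem 1

We use the following standard facts [FK, Ch. X–XII], [FK90]. Here $e_1,\dots,e_r$ is any Jordan frame and $\Delta_1,\dots,\Delta_r$ are its principal minors.

**(F1)** $\mathcal P_{\mathbf m}$ is spanned by the $L$-translates of $\Delta_1^{m_1-m_2}\cdots\Delta_r^{m_r}$. These spaces are stable under conjugation. They are orthogonal for the symmetric Fischer pairing $\langle q,f\rangle=q(\partial)f(0)$, which is positive definite on real polynomials.

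**(F2)** Let $K_\lambda$ act on $\mathcal P_{\mathbf m}$ by the scalar $(\lambda)_{\mathbf m}$. As power series in $w$,
$$\big(\det z\,\det(z^{-1}-w)\big)^{-\lambda}=(K_\lambda e^{x_w})(z).$$

**(F3)** The $L$-orbits in $V$ are those of $e_1+\dots+e_t$, $0\le t\le r$. Their closures form a chain $\{0\}=V_0\subset\dots\subset V_r=V$, and $\Delta_i$ vanishes on $V_t$ for $i>t$. The polynomial $\det$ is irreducible, with zero set $V_{r-1}$.

The complexified Lie algebra of $\operatorname{Aut}(T_\Omega)$ is $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak l\oplus\mathfrak n$. The summands consist of the constant vector fields, the linear fields coming from $L$, and the fields $\xi_a(z)=P(z)a$. A field $\xi$ acts by $\partial_{\xi(z)}+\frac\lambda2d\chi(D\xi(z))$. In particular $\xi_a$ acts by
$$Y_a=\partial_{P(z)a}+\lambda x_a={\det}^{-\lambda}\circ\partial_{P(z)a}\circ{\det}^{\lambda}.\tag{1}$$

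Write $N_\lambda$ for $\mathcal P$ with this $\mathfrak g$-action. The $Y_a$ commute, so $N_\lambda$ is a graded module over the ring $\mathcal P\cong U(\mathfrak n)$, **with $x_a$ acting as $Y_a$**. Multiplicities of $\tau$ always refer to the untwisted action of $L'$ on polynomials, which is completely reducible.

By [C, §1], the complexified Lie algebra of $G(\mathbf c)$ is the reductive algebra
$$\mathfrak g'=\bar{\mathfrak n}'\oplus\mathfrak l'\oplus\mathfrak n'=\mathfrak g_1\oplus\dots\oplus\mathfrak g_k\oplus\mathfrak m.$$
Here $\bar{\mathfrak n}'$ and $\mathfrak n'$ correspond to $a\in V'$, the algebra $\mathfrak g_j=\bar{\mathfrak n}_j\oplus\mathfrak l_j\oplus\mathfrak n_j$ is attached to $J_j$, and $\mathfrak m$ acts trivially on $V'$. Let $B_a$ be the Fischer transpose of $Y_a$, and put
$$\mathcal H_\lambda=\bigcap_{a\in V'}\ker B_a=(\mathfrak n'N_\lambda)^\perp .$$

The first lemma is a case of the duality in [KP].

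**Lemma 4.** *$\mathrm{SB}(\lambda,\tau)$ consists of the operators $\operatorname{res}\circ q(\partial)$ with $q\in\mathcal H_\lambda\otimes U$ covariant. Its dimension is $[N_\lambda/\mathfrak n'N_\lambda:\tau]$.*

*Proof.* By connectedness it suffices to intertwine $\mathfrak g'$. On the target, $\xi$ acts by
$$\partial_{\xi(z)}+\tfrac\lambda2d\chi(D\xi(z))-d\tau(D\xi(z)).$$
Commuting with $\bar{\mathfrak n}'$ means having constant coefficients, so the operator is $\operatorname{res}\circ q(\partial)$.

The remaining relations have polynomial coefficients, so they may be tested on polynomials, at the points of $V'$. Translations by $V'$ normalise $\mathfrak g'$ and commute with the operator. Hence it suffices to test at $0$.

Put $\phi(f)=\langle q,f\rangle$. At $0$, the relations for $\mathfrak l'$ say that $\phi$ is equivariant, that is, $q$ is covariant. The fields in $\mathfrak n'$ vanish to second order at $0$, so their relations say that $\phi(\mathfrak n'N_\lambda)=0$. Finally, $L'$ contains the dilations. Thus every equivariant $\phi:\mathcal P\to U$ is supported in one degree and comes from a polynomial $q$. ∎

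Let $\mathcal P^j=\bigoplus_{o(\mathbf m)=j}\mathcal P_{\mathbf m}$, with projection $\mathrm{pr}_j$. Let $C$ be the invertible operator acting by $\gamma_{\mathbf m}$ on $\mathcal P_{\mathbf m}$. The filtration by $o(\mathbf m)$ is that of [FK90]. The point of the next lemma is that it splits over $\mathfrak n$.

**Lemma 5.** *The $I_j$ are ideals, and*
$$Y_aCf=C\,\mathrm{pr}_j(x_af)\qquad(f\in\mathcal P^j).\tag{2}$$
*Hence $N_\lambda\cong\bigoplus_jI_j/I_{j+1}$ as graded $L$-equivariant $\mathcal P$-modules. In particular $N_\lambda$ is finitely generated.*

*Proof.* In the coordinate $z^{-1}$, the field $\xi_w$ is the constant field $-w$. So (1) and (F2) give $e^{Y_w}1=K_\lambda e^{x_w}$. Polarising,
$$Y_{a_1}\cdots Y_{a_i}1=K_\lambda(x_{a_1}\cdots x_{a_i}),$$
and therefore $Y_aK_\lambda=K_\lambda x_a$. For $f\in\mathcal P_{\mathbf m}$ we obtain a polynomial identity in $\lambda$:
$$(\lambda)_{\mathbf m}(Y_af)_{\mathbf n}=(\lambda)_{\mathbf n}(x_af)_{\mathbf n}.$$
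Compare orders of vanishing at the given weight.

- If $o(\mathbf n)<o(\mathbf m)$, then $(x_af)_{\mathbf n}=0$, and hence also $(Y_af)_{\mathbf n}=0$.
- If $o(\mathbf n)=o(\mathbf m)$, then $\gamma_{\mathbf m}(Y_af)_{\mathbf n}=\gamma_{\mathbf n}(x_af)_{\mathbf n}$.
- If $o(\mathbf n)>o(\mathbf m)$, then $(Y_af)_{\mathbf n}=0$.

These statements prove the lemma. ∎

**Proof of Theorem 1.** The dimension formula follows from Lemmas 4 and 5.

Let $\mathcal C^{\le j}$ consist of the $f\in\mathcal C_\tau$ with components in $\mathcal P^0\oplus\dots\oplus\mathcal P^j$. For such $f$, the polynomial $q=C^{-1}\mathrm{pr}_jf$ is covariant. By (2), it is orthogonal to $Y_a\mathcal P^i$ for $i\ne j$. For $h\in\mathcal P^j$ and $a\in V'$ we have $x_ah\in I_j$, so
$$\langle q,Y_aCh\rangle=\langle \mathrm{pr}_jf,x_ah\rangle=\langle f,x_ah\rangle=\langle\partial_af,h\rangle=0 .$$
Thus $q\in\mathcal H_\lambda\otimes U$.

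The map $C^{-1}\mathrm{pr}_j$ on $\mathcal C^{\le j}$ has kernel $\mathcal C^{\le j-1}$, and the images for different $j$ are independent. Their sum is the span of the $f^\sharp$, which therefore has dimension $\dim\mathcal C_\tau$. ∎

We also need the support of the summand $\mathcal P/I_1$ of $N_\lambda$.

**Lemma 6.** *Let $\lambda\in\Sigma_r$, and let $t\ge0$ be minimal with $l=td/2-\lambda\in\mathbb N$. Then the zero set of $I_1$ is $V_t$.*

*Proof.* If $o(\mathbf m)>0$ then $m_{t+1}>0$, so $I_1$ vanishes on $V_t$. Also $\Delta_{t+1}^{l+1}\in I_1$, so the zero set omits $e_1+\dots+e_{t+1}$. It is closed and $L$-invariant, and (F3) applies. ∎

## 3. Proof of Theorem 2

We add a fourth condition:

(d) *$N_\lambda$ is a free $A$-module.*

Clearly (b) implies (c).

### (c) implies (d)

By Lemma 4 and (c), $N_\lambda/\mathfrak n'N_\lambda$ and $\mathcal P_W$ have the same Hilbert series. Lifting a homogeneous basis gives a surjection $A\otimes(N_\lambda/\mathfrak n'N_\lambda)\to N_\lambda$. Both sides have the same finite dimension in each degree, so it is an isomorphism.

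### (d) implies (a)

Suppose that (d) holds and $\lambda\in\Sigma_s$. Take $t$ as in Lemma 6, so that $t+1\le\min(r,2\rho-1)$. Put
$$u=\min(\rho,t+1),\qquad v=t+1-u.$$
Then $0\le v\le u-1$. Choose a Jordan frame with $e_1,\dots,e_u$ in a block of rank $\rho$. Define
$$w_i=\begin{cases}-1&1\le i\le v+1,\\ 0&v+1<i\le u,\\ 1&u<i\le t+1,\end{cases}\qquad\text{so that}\quad\sum_i w_i=-1.$$
For $i\le j\le t+1$, give the Peirce space $V_{ij}$ the weight $w_i+w_j$. The spaces of negative weight have $i,j\le u$, so they lie in $V'$. Write their sum as $\mathbb Ce_1\oplus Z$, where $Z$ is the sum of those other than $V_{11}$.

By Lemma 5, $\mathcal P/I_1$ is a direct summand of a free $A$-module. Hence $x_{e_1}$ is not a zero divisor in
$$R=\mathcal P/\big(I_1+(x_a:a\in Z)\big).$$
By Lemma 6, the variety of $R$ is $X=V_t\cap Z^\perp$. Let $\Delta^*$ be the principal minor attached to $e_2+\dots+e_{t+1}$, with $\Delta^*=1$ if $t=0$.

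*The function $x_{e_1}\Delta^*$ vanishes on $X$.* Let $z\in X$, and let $y$ be the projection of $z-x_{e_1}(z)e_1$ to $\bigoplus_{i\le j\le t+1}V_{ij}$. It has no component of negative weight. So the left side of
$$\Delta_{t+1}\Big(P\big(\textstyle\sum_{i\le t+1}\zeta^{w_i}e_i\big)y\Big)=\zeta^{-2}\Delta_{t+1}(y)$$
stays bounded as $\zeta\to0$. This forces $\Delta_{t+1}(y)=0$. Since $z\in V_t$, cofactor expansion gives
$$0=\Delta_{t+1}(z)=\Delta_{t+1}(y)+x_{e_1}(z)\Delta^*(z)=x_{e_1}(z)\Delta^*(z).$$

*The function $\Delta^*$ does not vanish identically on $X$.* For $1\le i\le v$ choose a real $y_i\in V_{1+i,u+i}$ with $y_i^2=e_{1+i}+e_{u+i}$. Put
$$z_0=\sum_{i=1}^vy_i+\sum_{v+1<i\le u}e_i.$$
Then $z_0$ has weight $0$ and $z_0^2=e_2+\dots+e_{t+1}$. So $z_0\in X$ and $\Delta^*(z_0)=\pm1$.

By the Nullstellensatz, $x_{e_1}\Delta^*$ is nilpotent in $R$ and $\Delta^*$ is not. Thus $x_{e_1}$ is a zero divisor, a contradiction.

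### (a) implies (b)

By the lower bound in Theorem 1, it suffices to prove injectivity. This follows from
$$\mathcal H_\lambda\cap\mathfrak a=0.\tag{3}$$

If $\rho\ge2$, then $r\ge3$ and so $d\in\{1,2,4,8\}$. In that case put $\eta=\frac12$ for $d=1$ and $\eta=1$ otherwise. Then
$$\Sigma_m=\{\lambda\in\eta\mathbb Z:\lambda\le(m-1)d/2\}\qquad(m\ge2).\tag{4}$$

**Case 1: $\lambda\in\Sigma_{2\rho-1}$.** By (a), $s=r<2\rho-1$. By (4), $\lambda$ is real and $\lambda>(r-1)d/2$, so every $(\lambda)_{\mathbf m}$ is positive. From $Y_aK_\lambda=K_\lambda x_a$ we get $\mathfrak n'N_\lambda=K_\lambda\mathfrak a$. If $q\in\mathcal H_\lambda\cap\mathfrak a$, then $\langle q,K_\lambda\bar q\rangle=0$, and so $q=0$.

**Case 2: $\lambda\notin\Sigma_{2\rho-1}$.** Let $M$ be the graded dual of $N_\lambda$, identified with $\mathcal P$ by the Fischer pairing. On $M$, the algebra $\bar{\mathfrak n}$ acts by the multiplications $-x_a$, and $\mathfrak n$ acts by the operators $-B_a$. Thus $\mathcal H_\lambda=M^{\mathfrak n'}$.

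Let $M_i$ consist of the polynomials of degree at most $i$ in the $W$-variables. It is generated under $\bar{\mathfrak n}'$ by the polynomials of total degree at most $i$. These are stable under $\mathfrak l'+\mathfrak n'$, so $M_i$ is a $\mathfrak g'$-submodule. The quotient
$$M_i/M_{i-1}\cong A\otimes(\mathcal P_W)_{\deg i}$$
is a direct sum of generalised Verma modules for $\mathfrak g'$.

We claim that all these modules are simple. Granting this, the $\mathfrak n'$-invariants of the quotient are $1\otimes(\mathcal P_W)_{\deg i}$. So if $0\ne q\in\mathcal H_\lambda$, the part of $q$ of highest degree in $W$ is independent of the $V'$-variables. Hence $q|_W\ne0$, which proves (3).

It suffices to prove the claim for each factor $\mathfrak g_j$. We use the following criterion [H, Theorem 9.12(a)], in which $\delta$ is the half-sum of the positive roots:

> A generalised Verma module of highest weight $\Lambda$ is simple if $\langle\Lambda+\delta,\beta^\vee\rangle\notin\mathbb Z_{>0}$ for every root $\beta$ of the nilradical.

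For a primitive idempotent $\varepsilon\in J_j$, put
$$h_\varepsilon=[\partial_\varepsilon,Y_\varepsilon]=\partial_{2\varepsilon z}+\lambda.$$
Its eigenvalues on $N_\lambda$ lie in $\lambda+\mathbb N$, so those on $M$ lie in $-\lambda-\mathbb N$. Choose the standard root ordering in which the roots of $\mathfrak n_j$ are positive and $Y_\varepsilon$ is a root vector for the highest root $\theta$. Then $h_\varepsilon=\theta^\vee$. Normalise $(\theta,\theta)=2$.

If $r_j=1$, the criterion can fail only for $\lambda\in-\mathbb N=\Sigma_1$, which is excluded.

If $r_j\ge2$, then $\mathfrak g_j$ has type $C_{r_j}$, $A_{2r_j-1}$, $D_{2r_j}$ or $D_6$, for $d=1,2,4,8$ respectively. In each case $(\delta,\theta)=1+(r_j-1)d$. Hence
$$(\Lambda+\delta,\theta)\in1+(r_j-1)d-\lambda-\mathbb N.\tag{5}$$
Suppose the criterion fails for $\beta$. The difference $\theta-\beta$ is a sum of simple roots $\alpha$ of $\mathfrak l_j$, and each of them satisfies $(\Lambda+\delta,\alpha)\in\eta\mathbb Z_{>0}$.

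- If $\beta$ is long, then $(\Lambda+\delta,\beta)\in\mathbb Z_{>0}$.
- If $\beta$ is short, then $\eta=\frac12$, $(\Lambda+\delta,\beta)\in\frac12\mathbb Z_{>0}$, and the sum of simple roots is nonempty.

In both cases $(\Lambda+\delta,\theta)$ lies in $\eta\mathbb Z$ and is at least $1$. By (4) and (5), $\lambda\in\Sigma_{2r_j-1}$, which is excluded. This proves the claim and Theorem 2. ∎

## 4. Proof of Theorem 3

Let $\mathbf c=(e_1,\dots,e_r)$, $N=N_{-l}$ and $F=F_l=\mathcal P^0$. The space $F$ is stable under $\mathfrak l$, under $\mathfrak n$ by (2), and under $\bar{\mathfrak n}$ because $F=I_1^\perp$. It is irreducible, since it is finite-dimensional and its only $\bar{\mathfrak n}$-invariants are the constants. By (1), $F^{\mathfrak n}=\mathbb C\det^l$.

By Lemma 4 we must compute $H_0(\mathfrak n',N)$. We first compute the higher homology by means of local cohomology, and then take the Euler characteristic. The commutative algebra used is in [BH, §1.3 and Ch. 3]. Let $\mathcal P_+$ be the ideal of the origin.

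### Step 1. For $1\le t\le r$, $\dim(V_t\cap W)=\dim V_t-r$.

This is clear for $t=r$. For $t<r$, apply Theorem 2 at the auxiliary weight $td/2\notin-\mathbb N$. By condition (d), $x_{e_1},\dots,x_{e_r}$ is a regular sequence on the summand $\mathcal P/I_1$ of $N_{td/2}$. By Lemma 6 this graded ring has variety $V_t$, and the formula follows. In particular $\dim V_t\ge r$ for $t\geq1$.

### Step 2. For $q<r$, $H^q_{\mathcal P_+}(N)$ is finite-dimensional and maps isomorphically to $H^q_{\mathfrak a}(N)$.

By Lemma 5, $N$ is finitely generated and $L$-equivariant. So the support of $D^i=\operatorname{Ext}^i_{\mathcal P}(N,\mathcal P)$ is empty or is some $V_t$. It has codimension at least $i$.

For $q<r$, the support of $D^{n-q}$ therefore has dimension less than $r$. By Step 1 it is contained in $\{0\}$. Local duality shows that $H^q_{\mathcal P_+}(N)$ is finite-dimensional.

Next let $\mathfrak p\supset\mathfrak a$ be a prime with $\mathfrak p\ne\mathcal P_+$ and $N_{\mathfrak p}\ne0$. Let $i$ be the projective dimension of $N_{\mathfrak p}$. Then $\mathfrak p$ lies in the support of $D^i$, which must be some $V_t$ with $t\ge1$. By Step 1,
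$$\operatorname{ht}\mathfrak p\ge\operatorname{codim}(V_t\cap W)=\operatorname{codim}V_t+r\ge i+r.$$
The Auslander–Buchsbaum formula gives $\operatorname{depth}N_{\mathfrak p}\ge r$.

Thus the injective hull of $\mathcal P/\mathfrak p$ does not occur in degrees less than $r$ of a minimal injective resolution of $N$. In those degrees the $\mathfrak a$-torsion and the $\mathcal P_+$-torsion of the resolution coincide. This gives the isomorphism.

### Step 3. The action of $\mathfrak g$ on local cohomology.

We follow the usual construction of Zuckerman's derived functors. Take an injective resolution $\mathcal E^\bullet$ of $N$ over $U(\mathfrak g)$. By the Poincaré–Birkhoff–Witt theorem, its terms are injective over $U(\mathfrak n)=\mathcal P$.

The torsion subcomplexes $\Gamma_{\mathcal P_+}\mathcal E^\bullet\subset\Gamma_{\mathfrak a}\mathcal E^\bullet$ are $\mathfrak g$-stable, because each $\operatorname{ad}\xi_a$ is nilpotent. So both local cohomologies are $\mathfrak g$-modules, and the map in Step 2 is $\mathfrak g$-linear.

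The module $N$ is the graded dual of a highest weight module. It therefore has an infinitesimal character, which is that of its submodule $F$. A central element of $U(\mathfrak g)$ that kills $N$ acts null-homotopically on $\mathcal E^\bullet$, so it also kills the local cohomology. A finite-dimensional module with the infinitesimal character of $F$ is a multiple of $F$. Hence, for some integers $b_q$,
$$H^q_{\mathcal P_+}(N)\cong H^q_{\mathfrak a}(N)\cong F^{\oplus b_q}\qquad(q<r).\tag{6}$$

The terms of the torsion subcomplexes are injective over $\mathcal P$, hence also over $A$. Their Chevalley–Eilenberg double complexes give spectral sequences
$$H^p\big(\mathfrak n,H^q_{\mathcal P_+}(N)\big)\Rightarrow H^{p+q}(\mathfrak n,N),\tag{7}$$
$$H^p\big(\mathfrak n',H^q_{\mathfrak a}(N)\big)\Rightarrow H^{p+q}(\mathfrak n',N).\tag{8}$$
They are equivariant for $\mathfrak l$ and $\mathfrak l'$ respectively. Every differential entering or leaving a term of total degree less than $r$ involves only rows $q<r$, where (6) applies.

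### Step 4. For $q<r$, $b_q$ is the $q$-th Betti number of $V^\times=\{\det\ne0\}$.

Let $\psi$ be the character of $\mathfrak l$ on $\det^l\in F$. By Kostant's theorem [K], $H^\bullet(\mathfrak n,F)$ is a multiplicity-free $\mathfrak l$-module. So $\psi$ occurs in it only in degree $0$. By (7),
$$b_q=[H^q(\mathfrak n,N):\psi]\qquad(q<r).$$

The commuting fields $\xi_a$ trivialise the tangent bundle of $V^\times$. To a cochain $\phi\in\operatorname{Hom}(\Lambda^q\mathfrak n,N)$ attach the differential form $\omega$ defined by
$$\omega(\xi_{a_1},\dots,\xi_{a_q})={\det}^{-l}\,\phi(\xi_{a_1},\dots,\xi_{a_q}).$$
By (1), this embeds the cochain complex in the algebraic de Rham complex of $V^\times$. The $\psi$-isotypic subcomplex, which is a direct summand, maps into the $L$-invariant forms.

Every invariant form $\omega$ arises in this way. Indeed, $\varphi=\omega(\xi_{a_1},\dots,\xi_{a_q})$ is a regular function on $V^\times$. For $z\in\Omega$, invariance under $P(z^{1/2})$ gives
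$$\varphi(z)=\omega_e\big(P(z^{1/2})a_1,\dots,P(z^{1/2})a_q\big).$$
So $\varphi$ is bounded on bounded subsets of $\Omega$. Write $\varphi=f/\det^m$ with $f\in\mathcal P$ and $m\ge0$ minimal. If $m>0$, then $f$ vanishes on $\partial\Omega$, which is Zariski dense in $V_{r-1}$. Then $\det$ divides $f$, a contradiction. So $\varphi$ is a polynomial, and so is $\det^l\varphi$.

Since $V^\times$ is smooth and affine, its algebraic de Rham complex computes $H^\bullet(V^\times,\mathbb C)$. Since $L$ is connected and reductive, so does the subcomplex of invariant forms. This proves Step 4.

The variety $V^\times$ is the complexification of the Shilov boundary and is homotopy equivalent to it. In rank two we need only $b_0=b_1=1$, which holds because $\det$ is irreducible. For $r\ge3$, the rational cohomology of the Shilov boundary is the following classical exterior algebra (see [MT]).

| $d$ | Shilov boundary | Degrees of the generators |
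|---|---|---|
| 1 | $U(r)/O(r)$ | $1,5,9,\dots$, not exceeding $2r-1$ |
| 2 | $U(r)$ | $1,3,\dots,2r-1$ |
| 4 | $U(2r)/Sp(r)$ | $1,5,\dots,4r-3$ |
| 8 | $(U(1)\cdot E_6)/F_4$ | $1,9,17$ |

Dividing the Poincaré polynomial by $1+t$, we obtain in every case
$$\sum_{i=1}^j(-1)^{i-1}b_{j-i}=\kappa_j\qquad(0\le j\le r).\tag{9}$$

### Step 5. The Euler characteristic.

The type $\tau$ is the one on which $h_{e_i}$ acts by $\nu_i$ and $\mathfrak m$ acts by $\sigma$.

For one $\mathfrak{sl}_2$ with raising operator $Y$, the space $H_0(\mathbb CY,\mathbf V(m))$ is a line of weight $1-m$, and $H_1(\mathbb CY,\mathbf V(m))$ is a line of weight $1+m$. Let $\mu$ be the multiplicity in $F_l$ that appears in Theorem 3. If some $\nu_i\notin\mathbb Z\setminus\{1\}$, set $\mu=0$ and $j=0$. By the Künneth formula, $\tau$ occurs in $H_\bullet(\mathfrak n',F)$ only in degree $j$, with multiplicity $\mu$.

Now use $H_i(\mathfrak n',-)\cong H^{r-i}(\mathfrak n',-)\otimes\Lambda^r\mathfrak n'$, and tensor (8) with $\Lambda^r\mathfrak n'$. In the rows $q<r$, the type $\tau$ occurs only in the column $p=r-j$, with multiplicity $b_q\mu$. No differential can therefore affect it in total degree less than $r$. Consequently
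$$[H_i(\mathfrak n',N):\tau]=b_{j-i}\,\mu\qquad(i\ge1),\tag{10}$$
where $b_q=0$ for $q<0$.

As an $L'$-module, $N\cong S(\mathfrak n')\otimes\mathcal P_W$. The Koszul complex $\Lambda^\bullet\mathfrak n'\otimes N$ therefore gives
$$\sum_{i\ge0}(-1)^i[H_i(\mathfrak n',N):\tau]=[\mathcal P_W:\tau].$$
With (9) and (10), this yields
$$[H_0(\mathfrak n',N):\tau]=[\mathcal P_W:\tau]+\kappa_j\mu.$$
Lemma 4 completes the proof. ∎

## 5. Consequences

### Clerc's theorem and its converse

Let $(E,\Phi)$ be a regular representation of $J$ of dimension $2r\lambda$, and put $\square_a=\langle\Phi(a)\nabla,\nabla\rangle$. Direct differentiation gives
$$\square_ae^{(z,Q(\xi))}=4\big(\lambda(a,z)+(P(z)a,Q(\xi))\big)e^{(z,Q(\xi))}.$$
Expanding in $z$, we get $\square_a(q\circ Q)=4(B_aq)\circ Q$ for all $q\in\mathcal P$. Also $\Delta_E(p\circ\Phi(x))=(\square_{x^2}p)\circ\Phi(x)$. Since $Q(E)\supset\Omega$, it follows that $q\circ Q$ is $\mathbf c$-pluriharmonic if and only if $q\in\mathcal H_\lambda$. So Lemma 4 contains Clerc's main theorem and its converse.

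The image of Lebesgue measure under $Q$ has Laplace transform proportional to $\det^{-\lambda}$ and gives positive mass to $\Omega$. Gindikin's description of positive Riesz distributions [FK, Ch. VII] then forces $\lambda>(r-1)d/2$. Theorem 2 therefore solves the algebraic problem left open in [C]. The polynomials satisfying his hypotheses are exactly
$$q=\sum_{\mathbf m}\frac{f_{\mathbf m}}{(\lambda)_{\mathbf m}},\qquad f\in\mathcal P_W\ \text{ $\mathbf c$-homogeneous of multidegree }\mathbf p.$$

### Rank two

Let $n\ge4$. Then $F_l$ is the space of harmonic polynomials of degree $l$ on $\mathbb C^{n+2}$. Its $\mathfrak{so}(n-2)$-invariants are the sum of the modules $\mathbf V(m+1)\boxtimes\mathbf V(m+1)$ with $0\le m\le l$ and $m\equiv l\pmod 2$. We have $\kappa_1=1$ and $\kappa_0=\kappa_2=0$.

Hence, for every $\lambda\in\mathbb C$, a nonzero operator $\pi_\lambda\to\pi_{\lambda+2p_1}\boxtimes\pi_{\lambda+2p_2}$ exists exactly when $p_1,p_2\in\mathbb N$ and
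$$p_1=p_2\qquad\text{or}\qquad p_1+p_2=1-\lambda.$$
It is then unique up to a scalar.

### Jumps caused by higher Betti numbers

Take $J=\mathrm{Herm}(4,\mathbb C)$, $\lambda=0$, $\nu=(2,2,2,2)$ and $\sigma$ trivial. The covariants are spanned by the monomials $\prod_i x_{i,w(i)}$, $w\in S_4$. So $[\mathcal P_W:\tau]=9$, the number of derangements. Since $\kappa_4=1$, Theorem 3 gives dimension $10$.

This can be checked by hand. The operator $B_{e_i}$ deletes $i$ from its cycle, and it kills $w$ if $w(i)=i$. On the spans of the permutations with $1,2,3,4$ cycles, the common kernel has dimension $2,5,2,1$ respectively. The total is $10$.

In the Siegel case the first such jump occurs in degree six. For $\lambda=0$ and $\nu=(2,\dots,2)$, the number $[\mathcal P_W:\tau]$ counts loopless $2$-regular multigraphs on six labelled vertices, so it equals $130$. Since $\kappa_6=1$, the space of operators has dimension $131$.
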